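# Superintegrability from a 2 × 2 matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalnins, Kress and Miller proved that the caged anisotropic oscillator, its analogue on the hyperboloid, and the deformed Kepler–Coulomb system are quantum superintegrable at all rational frequency ratios. We give one short proof for all three. Each separated equation acts on a finite-dimensional space of first-order operators by a block triangular matrix with 2 × 2 blocks. Rationality makes two eigenvalues cancel, and the resulting null vector is the extra symmetry. The proof needs no special functions, explicit ladder operators or Stäckel transform. It includes the independence of the symmetries, and it also gives the classical results of the same paper.

## 1. The theorem and its earlier proofs

Call a Hamiltonian $H$ in two variables *superintegrable* if it commutes with differential operators $L,K$ such that the principal symbols of $H,L,K$ are functionally independent. The monomials $H^iL^jK^l$, ordered or symmetrized, are then linearly independent. So this implies the algebraic independence required in [1].

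**Theorem 1** (Kalnins–Kress–Miller [1]). *Let $p,q$ be positive integers, let $k=p/q$, and let $\omega,\alpha,\beta,\gamma\in\mathbb C$. The following operators are superintegrable:*

$$\partial_x^2+\partial_y^2+\omega^2(p^2x^2+q^2y^2)+\frac{\alpha}{x^2}+\frac{\beta}{y^2},\tag{A}$$

$$x^2\Big(\partial_x^2+\partial_y^2+\omega^2(p^2x^2+q^2y^2)+\alpha+\frac{\beta}{y^2}\Big),\tag{B}$$

$$\partial_r^2+\frac1r\partial_r+\frac\alpha r+\frac1{r^2}\Big(\partial_\phi^2+\frac{\beta}{\cos^2(k\phi/2)}+\frac{\gamma}{\sin^2(k\phi/2)}\Big).\tag{C}$$

Here (A) is the caged oscillator studied by Evans and Verrier [4], and (B) is its analogue on the hyperboloid in half-plane coordinates. System (C) is the deformed Kepler–Coulomb system of Post and Winternitz [7].

**Earlier proofs.** In [1], (A) is proved by analysing a ten-term matrix recurrence on a lattice, and again by Laguerre recurrences. A Stäckel transform gives (B). Another transfers (C) from the Tremblay–Turbiner–Winternitz (TTW) system [6], which requires the separate analysis of [2].

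The simplest proofs I know use ladder operators. See Marquette [5] for (A), and Kalnins, Kress and Miller [3] for a method that also covers TTW and (C). Factorization versions for related systems appear in [8, 9, 10]. For Theorem 1 this route has five steps:

1. Find ladder operators for three different equations: singular oscillator, radial and Pöschl–Teller.
2. Compose them, with shifted parameters.
3. Remove the square root of the separation constant by a parity argument.
4. Pass from identities on eigenfunctions to operator identities.
5. Transfer the result by Stäckel transforms.

Marquette and Parr [11] avoid eigenfunctions for TTW. They derive the ladder operators from coefficient recurrences and determine the full symmetry algebra.

**What is new.** The ladder operators never have to be found. They correspond to eigenvectors of a block triangular matrix, and the existence of a symmetry depends only on its *eigenvalues*. One Leibniz-rule calculation gives these eigenvalues for every separated equation at once. This replaces the five steps by a single criterion, Theorem 2, which is checked by comparing two leading coefficients.

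We also give a short general proof of independence. In [1, 3] independence is inferred from $[L,K]\ne0$, and [1] remarks that a formal proof is technical.

For (A) alone, the ladder construction of a commuting operator is already very short. The gain is in (C) and in the theorem as a whole. The ladder method also yields closed formulas and structure relations, which are not part of Theorem 1 and are not pursued here.

**Borrowed ideas.** Treating $H$ and $L$ as parameters placed on the right is the canonical form of [2]. We prove the little we need about it. The function $z$ below is a "sinusoidal coordinate", and the case $j=1$ of Step 1 is the closure relation of Odake and Sasaki [12]; see also [13]. For TTW, the characteristic polynomial of our block appears in [11, §3]. Step 4 adapts the standard device of taking the leading part of a derivation, familiar from Makar-Limanov's work.

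## 2. A criterion

All functions are analytic and complex-valued, on a connected real or complex domain. Given $f(x),u(x),g(y),v(y)$ with $f+g\neq0$, put

$$S=\partial_x^2+u,\qquad T=\partial_y^2+v,\qquad H=\frac1{f+g}(S+T),\qquad L=\frac1{f+g}(gS-fT).$$

Then $S=fH+L$ and $T=gH-L$. Since $S$ commutes with $g$ and $T$, and $T$ commutes with $f$,

$$0=S(gH-L)-T(fH+L)=(gS-fT)H-(S+T)L=(f+g)[L,H].$$

So $H$ and $L$ commute. Let $E,\lambda$ be central indeterminates, and let $R=\mathbb C[E,\lambda]$. The separated operators are

$$X=\partial_x^2+U,\quad U=u-Ef-\lambda,\qquad\qquad Y=\partial_y^2+V,\quad V=v-Eg+\lambda .$$

**Theorem 2.** *Suppose there are nonconstant functions $z(x)$ and $w(y)$ such that*

$$z'^2\,U=bz^2+b_1z+b_0,\qquad w'^2\,V=\tilde bw^2+\tilde b_1w+\tilde b_0,\tag{1}$$

*with coefficients in $R$. If*

$$m^2b=n^2\tilde b\tag{2}$$

*for some positive integers $m,n$, then $H$ is superintegrable.*

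We will work in the ring $\mathcal D$ of differential operators whose coefficients are polynomials in $z,w,f,g,u,v,(f+g)^{-1}$ and their derivatives. The extra symmetry is therefore defined wherever these data are.

**Proof of Theorem 1 from Theorem 2.** In all three cases $g=0$.

(A) Take $f=1$, $u=\omega^2p^2x^2+\alpha/x^2$, $v=\omega^2q^2y^2+\beta/y^2$, $z=x^2$ and $w=y^2$. Then

$$z'^2U=4\omega^2p^2z^2-4(E+\lambda)z+4\alpha,\qquad w'^2V=4\omega^2q^2w^2+4\lambda w+4\beta .$$

So (2) holds with $(m,n)=(q,p)$.

(B) Take $f=x^{-2}$ and $u=\omega^2p^2x^2+\alpha$, with $v,z,w$ as in (A). Then

$$z'^2U=4\omega^2p^2z^2+4(\alpha-\lambda)z-4E,$$

and again $(m,n)=(q,p)$ works.

(C) Put $r=e^x$ and $\phi=y$, so that $f=e^{2x}$ and $u=\alpha e^x$. Take $z=e^{-x}$ and $w=\cos ky$, so that $v=2\beta/(1+w)+2\gamma/(1-w)$. Then

$$z'^2U=-\lambda z^2+\alpha z-E,\qquad w'^2V=k^2\big(\lambda(1-w^2)+2\beta(1-w)+2\gamma(1+w)\big).$$

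Thus $b=-\lambda$ and $\tilde b=-k^2\lambda$, and (2) holds with $(m,n)=(p,q)$. ∎

## 3. Proof of Theorem 2

Comparing coefficients of $\lambda$ in (1) and (2) gives complex constants such that

$$z'^2=az^2+a_1z+a_0,\qquad w'^2=\tilde aw^2+\tilde a_1w+\tilde a_0,\qquad m^2a=-n^2\tilde a.\tag{3}$$

### Step 1. A triangular matrix

Write $\equiv$ for equality modulo operators of the form $QX$. For a nonconstant function $F(x)$, the Leibniz rule gives

$$X\circ F\equiv F''+2F'\partial_x,\qquad X\circ F'\partial_x\equiv (F'')'\partial_x-\frac{(F'^2U)'}{F'}.\tag{4}$$

The omitted terms are $FX$ and $(F'\partial_x+2F'')X$, respectively.

Take $F=z^j$ with $j\ge1$. Then $F'^2U=j^2z^{2j-2}(bz^2+b_1z+b_0)$, so

$$\frac{(F'^2U)'}{F'}=2j^2b\,z^j+j(2j-1)b_1z^{j-1}+2j(j-1)b_0z^{j-2}.$$

This is a polynomial in $z$, including when $j=1$. The same calculation with $1$ in place of $U$ shows that $F''$ is $j^2a\,z^j$ plus a polynomial in $z$ of lower degree.

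Let $\mathcal V$ be the free $R$-module with basis

$$1;\quad z,\ z'\partial_x;\quad z^2,\ (z^2)'\partial_x;\quad\dots;\quad z^m,\ (z^m)'\partial_x .$$

The right sides of (4), together with $\mathsf X1=0$, define an $R$-linear map $\mathsf X:\mathcal V\to\mathcal V$ satisfying $X\circ A\equiv\mathsf XA$. Its matrix is block triangular. The diagonal blocks are $(0)$ and, for $1\le j\le m$,

$$\begin{pmatrix}j^2a&-2j^2b\\ 2&j^2a\end{pmatrix},\qquad\text{with eigenvalues}\quad j^2a\pm2\sqrt{-j^2b}.\tag{5}$$

Define $\mathsf Y:\mathcal W\to\mathcal W$ in the same way from $Y,w,n$.

### Step 2. A null vector

Both maps act on $\mathcal M=\mathcal V\otimes_R\mathcal W$, each on its own factor. We claim that some $P\in\mathcal M$ satisfies

$$(\mathsf X+\mathsf Y)P=0,\qquad \mathsf XP\ne0.\tag{6}$$

It suffices to find $P$ over the algebraic closure of $\mathbb C(E,\lambda)$. Indeed, the kernel of a matrix with entries in $R$ is spanned over that field by vectors with entries in $R$.

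Suppose $b\ne0$. The last block of $\mathsf X$ has distinct eigenvalues, so it has an eigenvalue $\mu\ne0$. By (2), (3) and (5), $-\mu$ is an eigenvalue of the last block of $\mathsf Y$. Take eigenvectors with $\mathsf XA=\mu A$ and $\mathsf YB=-\mu B$, and put $P=A\otimes B$.

Suppose $b=0$, which in Theorem 1 occurs only for (A) and (B) with $\omega=0$. Then $\tilde b=a=\tilde a=0$, so $\mathsf X$ and $\mathsf Y$ are nilpotent and nonzero. Choose $A,B$ with $\mathsf XA\ne0=\mathsf X^2A$ and $\mathsf YB\ne0=\mathsf Y^2B$. Then $P=A\otimes\mathsf YB-\mathsf XA\otimes B$ satisfies (6).

### Step 3. The null vector is a symmetry

The monomials $z^iw^j$ are linearly independent, so $A\otimes B\mapsto AB$ embeds $\mathcal M$ in $\mathcal D[E,\lambda]$.

Let $\mathcal D[E,\lambda]$ act on $\mathcal D$ as follows. Elements of $\mathcal D$ multiply on the left, while $E$ and $\lambda$ multiply on the right by $H$ and $L$. This is an action because $[H,L]=0$. Denote it by $\bullet$. Since $X=f(H-E)+(L-\lambda)$ and $Y=g(H-E)-(L-\lambda)$,

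$$X\bullet K=f[H,K]+[L,K],\qquad Y\bullet K=g[H,K]-[L,K].$$

In particular $X\bullet1=Y\bullet1=0$, so the terms omitted in Step 1 annihilate $1$. Also, $X$ commutes with $\mathcal W$ and $Y$ commutes with $\mathcal V$. Hence $K_0=P\bullet1$ satisfies

$$f[H,K_0]+[L,K_0]=(\mathsf XP)\bullet1,\qquad g[H,K_0]-[L,K_0]=(\mathsf YP)\bullet1.\tag{7}$$

Adding these and using (6) gives $[H,K_0]=0$. Then $[L,K_0]=(\mathsf XP)\bullet1$.

This last operator is nonzero. Since $\mathsf XP\neq0$, it is a combination of the operators $\partial_x^\epsilon\partial_y^\delta H^iL^j$, with $\epsilon,\delta\in\{0,1\}$, whose coefficient functions are not all zero. Let $\xi,\eta,h,\ell$ be the principal symbols of $\partial_x,\partial_y,H,L$. At each point, $(h,\ell)$ is an invertible linear transform of $(\xi^2,\eta^2)$. The polynomials $\xi^\epsilon\eta^\delta h^i\ell^j$ are therefore linearly independent at each point, and the terms of highest order cannot cancel.

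### Step 4. Independence

Among all $K\in\mathcal D$ with $[H,K]=0$ and $[L,K]\ne0$, choose one that maximizes the integer

$$d(K)=\operatorname{ord}[L,K]-\operatorname{ord}K.$$

Such operators exist by Step 3, and the maximum exists because $d(K)\le1$. Let $\kappa$ and $\nu$ be the principal symbols of $K$ and $[L,K]$.

Suppose $\Phi(h,\ell,\kappa)=0$ for a nonzero complex polynomial $\Phi=\sum c_{ijl}t_1^it_2^jt_3^l$. Give the variables weights $2,2,\operatorname{ord}K$. We may take $\Phi$ homogeneous of some weight $M$, and of least possible degree in $t_3$. That degree is positive because $h,\ell$ are algebraically independent. By minimality, $(\partial_{t_3}\Phi)(h,\ell,\kappa)\ne0$.

The operator $Q=\sum c_{ijl}H^iL^jK^l$ commutes with $H$ and has order less than $M$. By the Leibniz rule, $[L,Q]$ has order exactly $M+d(K)$, since its symbol in that order is

$$(\partial_{t_3}\Phi)(h,\ell,\kappa)\,\nu\ne0 .$$

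Thus $d(Q)>d(K)$, a contradiction.

So $h,\ell,\kappa$ are algebraically independent. By (1) and (3), they are algebraic functions of the local coordinates $z,w,\xi,\eta$. For algebraic functions over $\mathbb C$, algebraic independence is equivalent to generic independence of the differentials (the Jacobian criterion). This proves Theorem 2, and with it Theorem 1. ∎

**Example.** In (C), take $k=1$ and $\beta=\gamma=0$. With $z_*=z'\partial_x$ and $w_*=w'\partial_y$, formula (4) reads

$$\mathsf Xz=z+2z_*,\quad \mathsf Xz_*=z_*+2\lambda z-\alpha,\quad \mathsf Yw=-w+2w_*,\quad \mathsf Yw_*=-w_*+2\lambda w .$$

A null vector is $P=(4\lambda-1)(z_*w-zw_*)+\alpha(w+2w_*)$. It gives the symmetry

$$K_0=\Big(\cos\phi\,\partial_r-\frac{\sin\phi}{r}\partial_\phi\Big)(4\partial_\phi^2+1)+\alpha(\cos\phi-2\sin\phi\,\partial_\phi)$$

of the planar hydrogen atom. In general, $P$ is found by Gaussian elimination on a square matrix of size $(2m+1)(2n+1)$.

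## 4. The remaining superintegrability results of [1]

### Classical systems

**Proposition 3.** *Replace $\partial_x,\partial_y$ by momenta $\xi,\eta$ in the definitions of §2. Under (1) and (2), there is a constant of the motion that is polynomial in the momenta and functionally independent of $H,L$.*

*Proof.* Use the Poisson bracket with $\{\xi,x\}=\{\eta,y\}=1$. Modulo multiples of $X$,

$$\{X,F\}=2F'\xi,\qquad \{X,F'\xi\}\equiv-(F'^2U)'/F'.$$

So Steps 1 and 2 apply, with the diagonal entries in (5) replaced by zero, and give $P$ satisfying (6).

Read $P\bullet1$ as the substitution $E=H$, $\lambda=L$. This substitution in $\{X,Y\}=0$ gives $\{H,L\}=0$. The chain rule then gives (7) with Poisson brackets. As in Step 3, $\{H,K_0\}=0$ and $\{L,K_0\}\ne0$. The Hamiltonian vector field of $L$ thus annihilates $H$ and $L$ but not $K_0$, which proves independence. ∎

Every two-dimensional classical example in [1] is built from the following rows, up to translating the variable. The constant $c$ may be complex, and $A,B$ may depend on $E$. For the variable $y$, replace $\lambda$ by $-\lambda$.

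| Row | $u-Ef$ | $z$ | $b$ |
|---|---|---|---|
| 1 | $c^2x^2+Ax+B$ | $x$ | $c^2$ |
| 2 | $c^2x^2+A/x^2+B$ | $x^2$ | $4c^2$ |
| 3 | $(A+B\sin cx)/\cos^2cx$ | $\sin cx$ | $c^2\lambda$ |
| 4 | $A/\cos^2cx+B/\sin^2cx$ | $\cos2cx$ | $4c^2\lambda$ |
| 5 | $Ae^{2icx}+Be^{icx}$ | $e^{-icx}$ | $c^2\lambda$ |

- The Cartesian and horospherical systems use rows 1 and 2.
- The polar systems, including TTW, pair row 5 ($x=\log r$, with $c=-i$ or $-2i$) with one of rows 3–5.
- The spherical systems pair row 3 or 4 (with $c=i$) with one of rows 3–5.
- The "generic" systems pair two of rows 3–5, after the substitution $y\mapsto iy$.

In each case the rationality assumption of [1] gives (2). All these systems are therefore classically superintegrable by Proposition 3. By Theorem 2, their quantum versions are superintegrable too.

### The caged oscillator in any dimension

Let $H=\sum_{i=1}^NH_i$, where $H_i=\partial_{x_i}^2+\omega^2p_i^2x_i^2+\alpha_i/x_i^2$ and the $p_i$ are positive integers. For each $i\ge2$, case (A) applied to $H_1+H_i$ gives a symmetry $K_i$ of $H$. Its symbol $\kappa_i(x_1,x_i,\xi_1,\xi_i)$ is not a function of the momenta alone.

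Commutation with $H_1+H_i$ gives $\xi_1\partial_{x_1}\kappa_i+\xi_i\partial_{x_i}\kappa_i=0$, so $\partial_{x_i}\kappa_i\ne0$. The Jacobian of $(\xi_1^2,\dots,\xi_N^2,\kappa_2,\dots,\kappa_N)$ with respect to $(\xi_1,\dots,\xi_N,x_2,\dots,x_N)$ is then triangular with nonzero diagonal. Hence $H_1,\dots,H_N,K_2,\dots,K_N$ are $2N-1$ independent symmetries, and the first $N$ commute with each other.
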